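# A short proof that $k+\varphi(k)$, $k+\tau(k)$ and $k+\omega(k)$ represent a positive proportion of the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the theorem of Gabdullin, Iudelevich and Luca on numbers of the form $k+f(k)$. The main simplification is in the lower bound for $k+\varphi(k)$. We use no information about the typical prime factors of $\varphi(k)$, and no case analysis on the size of a greatest common divisor.

## 1. Introduction

Let $N_f(x)$ be the number of integers $n\le x$ of the form $k+f(k)$ with $k\in\mathbb N$. As usual, $\omega(k)$ counts distinct prime factors, $\tau(k)$ counts divisors, and $\varphi$ is Euler's function. Let $\Phi(t)$ be the natural density of $\{k:\varphi(k)/k\le t\}$, which exists by Schoenberg [8].

**Theorem** (Gabdullin, Iudelevich and Luca [2]). *For all large $x$:*

**(a)** $N_f(x)\gg x$ *for each* $f\in\{\omega,\tau,\varphi\}$;

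**(b)** $N_\tau(x)\le 0.94x$;

**(c)** $N_\varphi(x)\le 0.93x$, *and* $\displaystyle N_\varphi(x)\le\Big(\frac12+\int_0^1\frac{\Phi(t)\,dt}{(1+t)^2}+o(1)\Big)x$.

### Previous proofs

The case $f=\omega$ is due to Erdős, Pomerance and Sárközy [1]. For $\tau$ and $\varphi$, the only proofs we know are those of [2].

Most of [2] is devoted to the bound $N_\varphi(x)\gg x$. It adapts the work of Luca and Pomerance [4] on the sum of proper divisors. Four lemmas first describe the typical prime factors of $m$, $\varphi(m)$ and $m+\varphi(m)$. These rely on the prime number theorem for progressions with growing moduli, and on earlier results about smooth parts and about $\gcd(m,\varphi(m))$. The integers $m$ are then sorted by their smooth part. Finally, three ranges of
$$g=\gcd(m+\varphi(m),\,m'+\varphi(m'))$$
are treated separately, two of them through quadratic congruences to composite moduli.

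### What is new

The contribution of this paper is a simpler proof. We keep the second-moment method, which goes back to Romanoff [7]. For $\varphi$ we also keep the use of integers with three large prime factors, from [2, 4]. There are three changes.

1. **One elementary inequality replaces the results on typical integers.** For squarefree $k$, whether a prime divides $\varphi(k)$ depends only on the *larger* prime factors of $k$. The critical sum can therefore be bounded one prime at a time (Lemma 3).

2. **All sizes of $g$ are treated together.** The number $g$ divides an integer $\Delta$ that does not involve the largest prime factors of $m$ and $m'$. In [2] this fact is used only for very large $g$. We use it for all $g$, which removes the three ranges and the quadratic congruences to composite moduli.

3. **A monotonicity argument handles $\omega$ and $\tau$ at once.** It needs neither the normal order of $\omega$ nor the moment theorem for linear recurrences quoted in [2].

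The upper bounds follow the ideas of [2], with shorter computations. We also gain a factor $2$ in the general inequality [2, Theorem 1.3], which improves $0.93$ to $0.85$.

## 2. The second moment

The letters $p,q,r,\pi$ denote primes, and $x$ is large. We use the estimates of Chebyshev and Mertens, the bound $\tau(n)=n^{o(1)}$, and two standard sieve bounds.

* **Upper-bound sieve** [3, Theorem 2.2]. From an interval of length $T\ge\xi\ge2$, remove $\nu(\pi)\le2$ residue classes modulo each prime $\pi\le\xi$. Then $\ll T\prod_{\pi\le\xi}(1-\nu(\pi)/\pi)$ integers remain.
* **Brun–Titchmarsh** [5, Theorem 3.9]. For $t\ge2h$, a residue class modulo $h$ contains $\ll t/(\varphi(h)\log(t/h))$ primes up to $t$.

For nonzero integers $n$ and $C$, put
$$\rho(n)=\prod_{\pi\mid n}\Big(1-\frac1\pi\Big)^{-1},\qquad \rho_C(n)=\prod_{\pi\mid n,\ \pi\nmid C}\Big(1-\frac1\pi\Big)^{-1}.$$
Thus $\rho(n)\le\rho(C)\rho_C(n)$. For a finite set $S$ of primes, telescoping and Mertens' estimate give
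$$\prod_{\pi\in S}\rho(\pi)^2=1+\sum_{\pi\in S}\big(\rho(\pi)^2-1\big)\prod_{\substack{p\in S\\ p<\pi}}\rho(p)^2\ll1+\sum_{\pi\in S}\frac{\log^2\pi}{\pi}.\tag{1}$$
So, to average $\rho^2$, we only need to count multiples of single primes. This principle appears in Radomskii [6, Theorem 1.1].

For a prime $p>m$ we have $mp+f(mp)=a_mp+b_m$, with the following coefficients.

| $f$ | $a_m$ | $b_m$ |
|---|---|---|
| $\omega$ | $m$ | $\omega(m)+1$ |
| $\tau$ | $m$ | $2\tau(m)$ |
| $\varphi$ | $m+\varphi(m)$ | $-\varphi(m)$ |

In each case $m\le a_m\le2m$ and $|b_m|\le 2m$, and the pair $(a_m,b_m)$ determines $m$. For $m\le x^{1/4}$, every element of
$$S_m=\{a_mp+b_m:\ \sqrt x<p\le x/(4m)\}$$
is counted by $N_f(x)$.

Write $m\sim m'$ if $m\ne m'$ and $S_m\cap S_{m'}\ne\emptyset$. For such a pair, put
$$g=\gcd(a_m,a_{m'}),\qquad D=a_ma_{m'}(b_m-b_{m'}).$$
Then
$$g\mid b_m-b_{m'}\qquad\text{and}\qquad 0<|D|\le x.\tag{2}$$
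Only $D\neq0$ needs comment. If $b_m=b_{m'}$, then $a_mp=a_{m'}p'$ for some primes $p,p'>\sqrt x$. This forces $p=p'$ and $a_m=a_{m'}$, so $m=m'$.

**Lemma 1.** *Suppose that $\mathcal M$ is a set of positive integers up to $x^{1/4}$ with*
$$\sum_{m\in\mathcal M}\frac1m\gg\log x\qquad\text{and}\qquad W:=\sum_{\substack{m,m'\in\mathcal M\\ m\sim m'}}\frac{g\,\rho(D)}{mm'}\ll\log^2x.$$
*Then $N_f(x)\gg x$.*

*Proof.* Let $m\sim m'$. The relevant solutions of $a_mp+b_m=a_{m'}p'+b_{m'}$ have the form
$$p=p_0+(a_{m'}/g)t,\qquad p'=p_0'+(a_m/g)t,$$
where the integer $t$ lies in an interval of length $xg/(mm')\ge\sqrt x$. For each $\pi\le\sqrt x$, the condition $\pi\nmid pp'$ excludes at least one class of $t$ modulo $\pi$, and two classes if $\pi\nmid D$. The sieve gives
$$|S_m\cap S_{m'}|\ll\frac{x}{\log^2x}\cdot\frac{g\,\rho(D)}{mm'}.$$
By Chebyshev's estimate, $L:=\sum_{m\in\mathcal M}|S_m|\gg x$. By Cauchy–Schwarz,
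$$L^2\le N_f(x)\sum_{m,m'\in\mathcal M}|S_m\cap S_{m'}|\le N_f(x)\,(L+O(x))\ll N_f(x)\,L.\qquad\square$$

## 3. The lower bounds for $\omega$ and $\tau$

Let $\mathcal M$ consist of the odd squarefree integers up to $x^{1/4}$, so that $\sum_{m\in\mathcal M}1/m\gg\log x$. Put $E_j=j$ if $f=\omega$, and $E_j=2^j-1$ if $f=\tau$.

For $m\sim m'$, write $m=gu$, $m'=gv$ and $j=|\omega(u)-\omega(v)|$. Then $|b_m-b_{m'}|$ is $E_j$ times a power of $2$. Since $g$ is odd, (2) gives $j\ge1$ and $g\mid E_j$. Hence
$$\frac{g\,\rho(D)}{mm'}\le\frac{2\rho(E_j)}{g\,\varphi(u)\varphi(v)}.$$
Now $\sum_{g\mid E_j}1/g\le\rho(E_j)$, and $u,v$ are coprime and squarefree. Therefore
$$W\le4\sum_{j\ge1}c_j\,\rho(E_j)^2,\qquad\text{where}\quad\sum_{j\in\mathbb Z}c_jt^j=\prod_{\pi\le x}\Big(1+\frac{t+t^{-1}}{\pi-1}\Big).$$
Setting $t=1$ shows that $\sum_jc_j\ll\log^2x$.

We claim that $c_0\ge c_1\ge c_2\ge\cdots$. Multiply in the factors one at a time. A factor $1+\lambda(t+t^{-1})$, with $0\le\lambda\le1$, replaces the differences $\delta_j=c_j-c_{j+1}$ by $\delta_j+\lambda(\delta_{j-1}+\delta_{j+1})$. By symmetry $\delta_{-1}=-\delta_0$, so the differences with $j\ge0$ stay nonnegative. This proves the claim, which is a case of the classical fact that convolution preserves symmetric unimodality.

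It follows that, for every $e\ge1$,
$$\sum_{j\ge1,\ e\mid j}c_j\le\frac1e\sum_{j\ge1}c_j\ll\frac{\log^2x}{e}.$$
We have $\pi\mid E_j$ exactly when $e_\pi\mid j$. Here $e_\pi=\pi$ if $f=\omega$. If $f=\tau$, then $e_\pi$ is the order of $2$ modulo $\pi$, and $\pi=2$ is omitted. So (1) gives
$$W\ll\Big(1+\sum_\pi\frac{\log^2\pi}{\pi e_\pi}\Big)\log^2x.$$
The part of the series with $e_\pi>\pi^{1/3}$ converges. Other primes occur only for $f=\tau$. Those up to $T$ divide $\prod_{e\le T^{1/3}}(2^e-1)$, so there are at most $T^{2/3}$ of them, and their part converges too. Thus $W\ll\log^2x$, and Lemma 1 applies. $\square$

## 4. The lower bound for $\varphi$

Put $F(n)=n+\varphi(n)$, so that
$$F(np)=F(n)p-\varphi(n)\qquad(p\nmid n).\tag{3}$$
Let $z=x^{1/80}$. For $A\in\{2,15\}$, let $\mathcal P_A$ be the set of primes in $(z^A,z^{A+1}]$. By Mertens' estimate, and by Brun–Titchmarsh with partial summation,
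$$\sum_{p\in\mathcal P_A}\frac1p\asymp1,\qquad\sum_{\substack{p\in\mathcal P_A\\ p\equiv a\ (\mathrm{mod}\ h)}}\frac1p\ll\frac1{\varphi(h)}\quad(h\le z^{A-1}).\tag{4}$$

### 4.1. Two lemmas

**Lemma 2.** *Let $C\neq0$ be an integer, and let $h\le z^{A-2}$ be a positive divisor of $C$. Let $Q\in\mathbb Z[U,V]$ have total degree at most $3$, and suppose that every prime dividing all its coefficients divides $C$. Then*
$$\sum_{p,p'}\frac{\rho_C(Q(p,p'))^2}{pp'}\ll\frac1{\varphi(h)^2}.$$
*The sum is over $p,p'\in\mathcal P_A$, each in a prescribed class modulo $h$, with $0<|Q(p,p')|\le x$. The implied constant is absolute.*

*Proof.* The integer $Q(p,p')$ has at most $80$ prime factors exceeding $z$. So (1) gives
$$\rho_C(Q(p,p'))^2\ll1+\sum_{\substack{\pi\le z,\ \pi\nmid C\\ \pi\mid Q(p,p')}}\frac{\log^2\pi}{\pi}.$$
By (4), the term $1$ contributes $\ll1/\varphi(h)^2$. If $\pi\nmid C$, then $Q$ is a nonzero polynomial modulo $\pi$ of degree at most $3$, so it has at most $3\pi$ zeros in $\mathbb F_\pi^2$. For such $\pi\le z$, applying (4) with modulus $h\pi$ gives
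$$\sum_{p,p':\ \pi\mid Q(p,p')}\frac1{pp'}\ll\frac{\pi}{\varphi(h\pi)^2}\ll\frac1{\pi\,\varphi(h)^2}.$$
Since $\sum_\pi\pi^{-2}\log^2\pi$ converges, the lemma follows. $\square$

The next lemma takes the place of all the results on typical integers.

**Lemma 3.** *Call a pair of squarefree positive integers $k,k'$ compatible if $\gcd(k,G)=\gcd(k',G)$, where $G=\gcd(\varphi(k),\varphi(k'))$. For such a pair put $d=\gcd(k,G)$. Then*
$$\sum_{\substack{k,k'\le z\\ \text{compatible}}}\frac{d\,\rho(d)\,\rho(kk'G)}{kk'}\le\prod_{\pi\le z}\rho(\pi)^2\ll\log^2z.$$

*Proof.* Extend the sum to all pairs of divisors of $\prod_{\pi\le z}\pi$, giving incompatible pairs the value $0$. Each term is then a product $\prod_{\pi\le z}w_\pi$, with the following factors.

| | $\pi$ divides neither of $k,k'$ | exactly one | both |
|---|---|---|---|
| $\pi\nmid G$ | $1$ | $\rho(\pi)/\pi$ | $\rho(\pi)/\pi^2$ |
| $\pi\mid G$ | $\rho(\pi)$ | $0$ | $\rho(\pi)^2/\pi$ |

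There are four ways to decide which of $k,k'$ are divisible by $\pi$. Since $1+\rho(\pi)/\pi=\rho(\pi)$, the sums of $w_\pi$ over these four choices in the two rows are
$$1+\frac{2\rho(\pi)}\pi+\frac{\rho(\pi)}{\pi^2}\le\rho(\pi)^2\qquad\text{and}\qquad\rho(\pi)+\frac{\rho(\pi)^2}\pi=\rho(\pi)^2.$$

Because $\varphi(k)=\prod_{p\mid k}(p-1)$, the row that applies to $\pi$ depends only on the choices at primes larger than $\pi$. Sum first over the choices at the smallest prime $\pi$, with all other choices fixed. Its row and all the other factors stay fixed, so this removes $w_\pi$ at the cost of a factor at most $\rho(\pi)^2$. Repeat with each remaining prime in increasing order. $\square$

### 4.2. The set $\mathcal M$

Let $\mathcal M$ consist of the integers $m=krq$ such that $k\le z$ is squarefree, $r\in\mathcal P_2$, $q\in\mathcal P_{15}$, and
$$\gcd\big(m,(r-1)(q-1)\big)=1.\tag{5}$$
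Each such $m$ is squarefree, determines $k,r,q$, and is at most $z^{20}=x^{1/4}$.

We check that $\sum_{m\in\mathcal M}1/m\gg\log x$. For this purpose, use only those squarefree $k\le z$ with no prime factor up to a large constant $y$. Their reciprocal sum $K$ satisfies $K\gg_y\log z$, and the multiples of any prime $\pi$ contribute at most $K/\pi$ to it.

Without condition (5), the sum of $1/(krq)$ is $\gg K$. If (5) fails, then either $r\mid q-1$, or some prime $\pi\mid k$ divides $(r-1)(q-1)$. By (4), these triples contribute
$$\ll K\sum_{r>z}\frac1{r^2}+K\sum_{\pi>y}\frac1{\pi^2}\ll K\Big(\frac1z+\frac1y\Big).$$
The implied constants in this paragraph are absolute, so a large fixed $y$ gives the required bound.

By Lemma 1, it remains to prove that $W\ll\log^2x$.

### 4.3. Consequences of $m\sim m'$

Let $m=krq$ and $m'=k'r'q'$ lie in $\mathcal M$, with $m\sim m'$. Put $l=kr$ and $l'=k'r'$, and let $G=\gcd(\varphi(k),\varphi(k'))$. By (2), the number $g=\gcd(F(m),F(m'))$ divides $\varphi(m)-\varphi(m')$. Hence
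$$m\equiv-\varphi(m)\equiv-\varphi(m')\equiv m'\pmod g.\tag{6}$$
We record four facts.

**(i)** *The pair $k,k'$ is compatible, and $d=\gcd(k,G)$ divides $g$.*

We have $F(mp)=F(m'p')$ for some primes $p,p'>\sqrt x$, so $mp\equiv m'p'\pmod G$. The six primes $p,q,r,p',q',r'$ exceed $z\ge G$. Thus $\gcd(k,G)=\gcd(k',G)$. This number divides $m$, $m'$, $\varphi(m)$ and $\varphi(m')$, so it divides $g$.

From now on, write $g=dh$.

**(ii)** *A prime dividing both $g$ and $mm'G$ divides $d$. In particular, $\gcd(g,m)=d$.*

By (6), such a prime divides all of $m,m',\varphi(m),\varphi(m')$. By (5), it divides $\varphi(k)$ and $\varphi(k')$. So it divides $\gcd(m,G)=d$. The second assertion follows because $m$ is squarefree.

**(iii)** *The numbers $l,l',h$ determine $q$ and $q'$ modulo $h$.*

These numbers determine $d$ and $g$. By (3), $F(l)q\equiv\varphi(l)\pmod g$. So $\gcd(F(l),g)$ divides $\varphi(l)$, hence $l$, hence $\gcd(g,m)=d$. The congruence therefore determines $q$ modulo $g/d=h$. The same argument applies to $q'$.

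**(iv)** *The number $g$ divides*
$$\Delta:=l\varphi(l)F(l')-l'\varphi(l')F(l),$$
*and $0<|\Delta|\le2z^{12}$ if $r\ne r'$.*

Multiplying the congruence in (iii) by $l$ gives $mF(l)\equiv l\varphi(l)\pmod g$, and likewise for $m'$. By (6),
$$\Delta\equiv(m-m')F(l)F(l')\equiv0\pmod g.$$
The upper bound follows from $l,l'\le z^4$. If, say, $r>r'$, then
$$\Delta\equiv-l'\varphi(l')\varphi(l)\not\equiv0\pmod r,$$
because every prime factor of $l'\varphi(l')\varphi(l)$ is smaller than $r$.

### 4.4. The bound for $W$

The terms with $r=r'$ are negligible. By symmetry, assume $m>m'$. We have $r\nmid g$ by (ii), so (6) gives $m=m'+jgr$ with $1\le j\le x$. Thus $g/m\le1/(jz^2)$. Also $\rho(D)\le\tau(|D|)\le x^{o(1)}$. So these terms contribute at most
$$x^{o(1)}\sum_{m'\le x}\frac1{m'}\sum_{g\mid F(m')}\sum_{j\le x}\frac1{jz^2}\le\frac{x^{o(1)}}{z^2}=o(1).$$

For the remaining terms, fix a compatible pair $k,k'$ and put $B=kk'G$. We sum over $q,q'$, then over $r\ne r'$, and finally over $k,k'$. Sums over $q,q'$ are restricted to $m,m'\in\mathcal M$ with $m\sim m'$.

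**The sum over $q,q'$.** Fix $r\ne r'$, and hence $\Delta$. By (3),
$$D=\big(F(l)q-\varphi(l)\big)\big(F(l')q'-\varphi(l')\big)\big(\varphi(l')(q'-1)-\varphi(l)(q-1)\big).$$
This is a cubic polynomial in $q,q'$. If it is the zero polynomial modulo $\pi$, then so is one of its three factors. In that case $\pi$ divides one of
$$\gcd(F(l),\varphi(l)),\qquad\gcd(F(l'),\varphi(l')),\qquad\gcd(\varphi(l),\varphi(l')),$$
and each of these divides $\Delta$.

By (iv), we have $h\mid\Delta$ and $h\le z^{13}$. In view of (iii), Lemma 2 applies for each $h$, with $A=15$ and $C=\Delta$. Since $\rho(D)\le\rho(\Delta)\rho_\Delta(D)^2$, it gives
$$\sum_{q,q'}\frac{g\,\rho(D)}{qq'}\ll d\,\rho(\Delta)\sum_h\frac h{\varphi(h)^2},$$
where $h$ runs over the values that occur.

By (ii) and (iv), each prime factor of $h$ either divides $d$, or divides $\Delta$ but not $B$. Also $\sum_{a\ge0}\pi^a/\varphi(\pi^a)^2=1+1/\pi+O(\pi^{-2})$. So the sum over $h$ is $\ll\rho(d)\rho_B(\Delta)$. Using $\rho(\Delta)\le\rho(B)\rho_B(\Delta)$, we obtain
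$$\sum_{q,q'}\frac{g\,\rho(D)}{qq'}\ll d\,\rho(d)\,\rho(B)\,\rho_B(\Delta)^2.\tag{7}$$

**The sum over $r,r'$.** By (3), $\Delta=Q(r,r')$ for the cubic polynomial
$$Q(U,V)=k\varphi(k)\,U(U-1)\big(F(k')V-\varphi(k')\big)-k'\varphi(k')\,V(V-1)\big(F(k)U-\varphi(k)\big).$$
We have
$$Q(U,1)=kk'\varphi(k)\,U(U-1),\qquad Q(1,V)=-kk'\varphi(k')\,V(V-1).$$
So a prime dividing all the coefficients of $Q$ divides $kk'G=B$. Lemma 2, with $A=2$, $h=1$ and $C=B$, gives
$$\sum_{r\ne r'}\frac{\rho_B(\Delta)^2}{rr'}\ll1.\tag{8}$$

**The sum over $k,k'$.** By (7), (8) and Lemma 3,
$$W\ll1+\sum_{\substack{k,k'\le z\\ \text{compatible}}}\frac{d\,\rho(d)\,\rho(kk'G)}{kk'}\ll\log^2x.$$
This completes the proof of part (a). $\square$

## 5. The upper bounds

### 5.1. Proof of (b)

As in [2], we use the bias of $k+\tau(k)$ modulo $3$. Let $\chi$ be the nonprincipal character modulo $3$, and define the multiplicative functions
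$$\alpha(k)=\chi(\tau(k))^2,\qquad\beta(k)=\chi(k\tau(k))^2,\qquad\gamma(k)=\chi(k\tau(k)).$$
Checking the residues of $k$ and $\tau(k)$ shows that
$$\mathbf 1_{3\nmid k+\tau(k)}=\mathbf 1_{3\nmid k}+\alpha(k)-\tfrac32\beta(k)+\tfrac12\gamma(k).\tag{9}$$

At primes $p\ne3$, the functions $\alpha$ and $\beta$ agree with $1$, while $\gamma$ agrees with $\mu\chi$, where $\mu$ is the Möbius function. So each is a Dirichlet convolution $1*\eta$ or $(\mu\chi)*\eta$. Here $\eta$ is multiplicative, $\eta(p)=0$ for $p\ne3$, and $|\eta(p^a)|\le a+1$. In particular, $\sum|\eta(n)|/n<\infty$.

By dominated convergence, convolution with $\eta$ multiplies the mean value of a bounded function by $\sum\eta(n)/n$. The function $\mu\chi$ has mean value $0$, which is a standard form of the prime number theorem modulo $3$ (see [5, §11.3]). Hence $\gamma$ has mean value $0$. The mean value of $\alpha$ is
$$\kappa=\prod_p\Big(1-\frac1p\Big)\sum_{\substack{a\ge0\\ a\not\equiv2\ (\mathrm{mod}\ 3)}}p^{-a}=\prod_p\frac{1-p^{-2}}{1-p^{-3}}=\frac{\zeta(3)}{\zeta(2)}>0.73.$$
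For $\beta$, the factor $12/13$ at $p=3$ becomes $2/3$, so the mean value is $13\kappa/18$.

By (9), the integers $k$ with $3\nmid k+\tau(k)$ have density $2/3-\kappa/12$. All other $k$ give multiples of $3$, and there are at most $x/3$ of these up to $x$. Hence, for large $x$,
$$N_\tau(x)\le\Big(1-\frac\kappa{12}+o(1)\Big)x\le0.94x.\qquad\square$$

### 5.2. Proof of (c)

The following bound appears in [2, Theorem 1.3] with $2c+2$ in place of $c+1$.

**Proposition.** *If $f:\mathbb N\to\mathbb Z$ satisfies $0\le f(k)\le ck$, then for $x\ge1$,*
$$x-N_f(x)\ge\frac1{(c+1)x}\sum_{k\le x}f(k).$$

*Proof.* Put $N=N_f(x)$, and choose one preimage $k$ for each represented integer up to $x$. The sum of $f(k)$ over the chosen $k$ is the difference between the sums of two $N$-element subsets of $\{1,\dots,\lfloor x\rfloor\}$. It is therefore at most $N(x-N)\le x(x-N)$. There are at most $x-N$ other integers $k\le x$, and each has $f(k)\le cx$. $\square$

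Take $f=\varphi$ and $c=1$. Since $\sum_{k\le x}\varphi(k)\sim x^2/(2\zeta(2))$, for large $x$ we get
$$N_\varphi(x)\le\Big(1-\frac1{4\zeta(2)}+o(1)\Big)x\le0.85x.$$

For the second bound, fix a positive integer $J$ and put $t_i=i/J$. If $k+\varphi(k)\le x$ and $t_{i-1}<\varphi(k)/k\le t_i$, then $k\le x/(1+t_{i-1})$. Therefore
$$\limsup_{x\to\infty}\frac{N_\varphi(x)}x\le\sum_{i=1}^J\frac{\Phi(t_i)-\Phi(t_{i-1})}{1+t_{i-1}}.$$
As $J\to\infty$, the right side tends to
$$\int_0^1\frac{d\Phi(t)}{1+t}=\frac12+\int_0^1\frac{\Phi(t)\,dt}{(1+t)^2},$$
since $\Phi(0)=0$ and $\Phi(1)=1$. This completes the proof of the Theorem. $\square$
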